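\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LPF}{\mathsf{LPF}}
\newcommand{\PLCP}{\mathsf{PLCP}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\Sync}{\mathbf{Sync}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\def\dd{\mathinner{.\,.}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
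\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Longest Previous Factors and Counting\\ Distinct Substrings in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the entire longest previous factor (LPF) array of a packed string of length $n$ over an alphabet of size $\sigma$ can be computed, in its standard $2n$-bit encoding, in $\Oh(n\log\sigma/\sqrt{\log n})$ deterministic time on the word RAM. The same bound holds for matching statistics and for the permuted LCP array. Within this time we can therefore count all distinct substrings, the distinct substrings of each length, and the distinct substrings in any fixed regular language. To our knowledge, no worst-case $o(n)$-time algorithm was known for any of these problems, even for binary strings. Sublinear algorithms were known for counting distinct squares [Charalampopoulos et al., MFCS 2025] and for computing a small fraction of the LPF entries, which suffices for the LZ77 factorization [Kempa and Kociumaka, FOCS 2024].

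The LPF array can have $\Omega(n)$ entries that do not follow from their predecessors, so we cannot spend even constant time on each of them. We attach the entries to $\Oh(n/\log_\sigma n)$ anchors that capture all leftmost occurrences. A reordering of the trie of the anchors then splits the computation into small instances with $\Oh(\sqrt{\log n})$-bit numbers. We also show that any faster algorithm for counting distinct substrings would improve the best published bound for dictionary matching.
\end{abstract}

\section{Introduction}

We consider the problem of counting distinct substrings, possibly of a prescribed kind. The main difficulty in such problems is to count each substring only once, and a general remedy is to count only leftmost occurrences. These are described by the \emph{longest previous factor} array. For a string $T$ of length $n$, the value $\LPF[i]$ is the length of the longest prefix of $T[i\dd n)$ that also occurs at a position smaller than $i$. A non-empty fragment $T[i\dd j)$ is a leftmost occurrence exactly when $j>i+\LPF[i]$. The array also determines the LZ77 factorization~\cite{CI08} and underlies a linear-time algorithm for distinct squares~\cite{BIK17}.

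Two other basic arrays differ from $\LPF$ only in which occurrences are admitted. In the \emph{permuted LCP} array $\PLCP$~\cite{Sad02,KMP09}, the other occurrence must begin a lexicographically smaller suffix. In the \emph{matching statistics} $\MS$ of a string $P$ with respect to a string $S$~\cite{CL94}, the value $\MS[i]$ is the length of the longest prefix of $P[i\dd|P|)$ that occurs in $S$. Over an integer alphabet, all three arrays can be obtained in linear time from a suffix tree~\cite{Far97,CI08,CL94}.

For a small alphabet, linear time need not be optimal. In the word RAM model with $\Theta(\log n)$-bit words, a string over $[0\dd\sigma)$ can be \emph{packed} into $\Oh(n/\log_\sigma n)$ words. The output is short as well. For each of the three arrays $X$, the sequence $e(i)=i+X[i]$ is non-decreasing. Hence $X$ is described by its \emph{code}
\[\zero^{e(0)}\one\;\zero^{e(1)-e(0)}\one\;\cdots\;\zero^{e(n-1)-e(n-2)}\one,\]
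which has at most $2n$ bits~\cite{Sad02,BC14,BIK17}. An entry is recovered by one select query, which takes $\Oh(1)$ time after $\Oh(n/\log n)$-time preprocessing~\cite{BGKS15,MNV16}.

\defproblem{Packed Longest Previous Factors}{A packed string $T$ of length $n$ over the alphabet $[0\dd\sigma)$, where $2\le\sigma\le n^{\Oh(1)}$.}{The code of the $\LPF$ array of $T$, in packed form.}

\begin{example}
For $T=\mathtt{abaababa}$ we have $\LPF=(0,0,1,3,2,3,2,1)$ and $e=(0,1,3,6,6,8,8,8)$. The code is $\mathtt{1\,01\,001\,0001\,1\,001\,1\,1}$. The string has $\sum_i(8-e(i))=24$ distinct non-empty substrings.
\end{example}

Charalampopoulos, Mohamed, Radoszewski, Rytter, Wale\'n, and Zuba~\cite{squares} counted the distinct squares of a packed string in $\Oh(n/\log_\sigma n)$ time. They remove duplicates by grouping runs with equal roots, a method specific to periodic substrings. Kempa and Kociumaka~\cite{KK24} built, in $\Oh(n\log\sigma/\sqrt{\log n})$ time, an index that returns a single $\LPF$ entry in $\Oh(\log^\epsilon n)$ time. This gave the first sublinear algorithm for LZ77, which needs only $\Oh(n/\log_\sigma n)$ entries. We compute all $n$ entries within the same bound.

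\begin{theorem}\label{thm:main}
The codes of the $\LPF$ and $\PLCP$ arrays of a packed string of length $n$, and the code of the matching statistics of two packed strings of total length $n$, can be computed deterministically in $\Oh(n\log\sigma/\sqrt{\log n})$ time.
\end{theorem}

For a constant alphabet, the time is $\Oh(n/\sqrt{\log n})$. The proof does not use the index of~\cite{KK24}. It thus also gives a short independent derivation of the known bounds for the phrase boundaries of LZ77 and for the length of a longest common substring~\cite{CKPR21}.

Let $\sub(T)$ be the number of distinct non-empty substrings of $T$, and let $D(k)$ be the number of those of length $k$. The value $\delta=\max_k D(k)/k$ is a standard measure of compressibility~\cite{KNP23}.

\begin{theorem}\label{thm:count}
For a packed string $T$ of length $n$, we can compute in $\Oh(n\log\sigma/\sqrt{\log n})$ time:
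\begin{enumerate}
\item[(a)] $\sub(T)$, and a data structure that returns $\sub(T[0\dd j))$ for any $j$ in $\Oh(1)$ time;
\item[(b)] the function $D$, as a piecewise linear function with $\Oh(\sqrt n\log n)$ pieces, and the value $\delta$;
\item[(c)] for a fixed regular language $L$ over a fixed alphabet, the number of distinct non-empty substrings of $T$ that belong to $L$.
\end{enumerate}
\end{theorem}

Our bounds exceed the input size by a factor of $\sqrt{\log n}$, and we do not settle whether this factor is necessary. Proposition~\ref{prp:hard} shows that lowering it, even for $\sub(T)$ alone, would speed up \textsc{Dictionary Matching}, the problem on which the hardness hierarchy of Kempa and Kociumaka~\cite{KK25} is based.

\paragraph{Other related work.}
The bound $\Oh(n\log\sigma/\sqrt{\log n})$ is known for the Burrows--Wheeler transform (BWT)~\cite{KK19} and for the construction of compressed suffix arrays and trees~\cite{KK23}; see also~\cite{KK26,SUS26}. These indexes answer queries one at a time, so listing a whole array with them takes $\Omega(n)$ time. Kempa~\cite{Kem19} computed $\PLCP$ in $\Oh(n/\log_\sigma n+r\log^{\Oh(1)}n)$ time, where $r$ is the number of equal-letter runs in the BWT. This is sublinear for sufficiently repetitive strings.

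\subsection*{Technical Overview}

It is natural to search only for the positions at which $e$ increases. There can be too many of them.

\begin{example}
In a binary de Bruijn string of order $k$, which has length $2^k+k-1$, all $\LPF$ values are at most $k-1$, and $2^{k-1}+1$ of them are equal to $k-1$. The sequence $e$ increases at each of these positions.
\end{example}

We therefore compute the values in blocks. In Section~\ref{sec:anchors} we cut $T$ into blocks of length $\Oh(\log_\sigma n)$, each ending at an \emph{anchor}. If a fragment covers the anchor of the block in which it starts, then its leftmost occurrence has an anchor at the same offset. A string synchronizing set~\cite{KK19} guarantees this for long fragments without a small period. We add enough anchors to cover the other fragments too. Each anchor must then find, for every $k$, its longest match to the right among the earlier anchors that share $k$ bits of its left context.

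We process the values of $k$ in rounds of about $\sqrt{\log n}$ bits. This scheme comes from algorithms for counting inversions and building wavelet trees~\cite{CP10,BGKS15,MNV16}. It was applied to left contexts of synchronizing positions in~\cite{KK19}, and combined with LCP values in~\cite{CKPR21} and with range minima in~\cite{KK24}. It allows only $\Oh(\sqrt{\log n})$ bits per anchor within a round. Our answers, however, depend on both positions and match lengths, which have $\Theta(\log n)$ bits each.

In Section~\ref{sec:chunks} we show that, after the anchors are reordered, a chunk of consecutive anchors needs only a few \emph{guests} from outside. Positions and lengths can then be replaced by short local names. In Section~\ref{sec:round} we solve the resulting small instances. The answers are recorded as differences, whose total is $\Oh(n)$ because $e$ is monotone. Sections~\ref{sec:arrays} and~\ref{sec:counting} derive Theorems~\ref{thm:main} and~\ref{thm:count}.

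\section{Preliminaries}

Positions are numbered from $0$ and logarithms are binary. A \emph{fragment} $T[i\dd j)=T[i\dd j-1]$ is a substring together with its position. We write $\per(U)$ for the smallest period of $U$, and $\LCP(i,j)$ for the length of the longest common prefix of $T[i\dd n)$ and $T[j\dd n)$. By the periodicity lemma~\cite{FW65}, a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. A \emph{$\tau$-run} is a fragment of length at least $3\tau-1$ whose smallest period is at most $\tau/3$ and extends neither to the left nor to the right.

If $\log\sigma>\sqrt{\log n}$, linear time is within our bounds. We therefore assume $\log\sigma=\Oh(\sqrt{\log n})$ and that $n$ is large. After re-encoding $T$ by table lookups, we may also assume that $\sigma=2^b$ and that the letter $0$ does not occur in $T$. We fix
\[\tau=\lfloor\tfrac1{20}\log_\sigma n\rfloor\qquad\text{and}\qquad d=\lceil\sqrt{\log n}\,\rceil.\]

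Radix sort orders $k$ constant-length tuples of $\Oh(\log n)$-bit integers stably in $\Oh(k+\sqrt n)$ time. Range minimum queries take constant time after linear preprocessing~\cite{BF00}. With tables of size $\Oh(\sqrt n)$, a packed bit string of length $\ell$ can be copied, reversed, cut after its $k$th $\one$, or stripped of all $\one$s except every $b$th one, in $\Oh(1+\ell/\log n)$ time. For more involved packed computations, we use the following simulation.

\begin{fact}[see \cite{HPV75}]\label{fct:tm}
Fix a deterministic multitape Turing machine. After $\Oh(\sqrt n)$-time preprocessing, any $t\le n^{\Oh(1)}$ steps of the machine on packed tapes can be simulated in $\Oh(1+t/\log n)$ time.
\end{fact}
\begin{proof}
Let $g=\lfloor\epsilon\log n\rfloor$. The effect of $g$ steps depends only on the state and on the cells within distance $g$ of the heads. For a small constant $\epsilon>0$, it can be tabulated in $\Oh(\sqrt n)$ time.
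\end{proof}

\begin{fact}[{\cite[Theorems 4.3, 5.4, 8.11 and Section 6.1.2]{KK19}; see also \cite{CKPR21}}]\label{fct:sync}
In $\Oh(n/\tau)$ time one can compute a set $\Sync\subseteq[0\dd n-2\tau]$ of size $\Oh(n/\tau)$ with the following properties.
\begin{itemize}
\item Consistency: if $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, then $i\in\Sync$ if and only if $j\in\Sync$.
\item Density: for $i\in[0\dd n-3\tau+1]$, we have $\Sync\cap[i\dd i+\tau)=\emptyset$ if and only if $\per(T[i\dd i+3\tau-1))\le\tau/3$.
\end{itemize}
Within the same time one can sort the suffixes starting in $\Sync$, list all $\Oh(n/\tau)$ $\tau$-runs, and prepare for constant-time $\LCP$ queries.
\end{fact}

We treat $\LPF$ and $\MS$ together. Fix a \emph{threshold} $c$ such that either $c=n$ or the letter $T[c]$ occurs only once in $T$.

\begin{definition}
A fragment $T[i\dd j)$ is \emph{old} if it is empty or it also occurs at a position $i'<\min(i,c)$. Otherwise it is \emph{new}. Let $e(i)$ be the largest $j$ such that $T[i\dd j)$ is old.
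\end{definition}

For $c=n$ we have $e(i)=i+\LPF[i]$. For $T=S\#P$ with a fresh letter $\#$, and $c=|S|$, the values $e(i)-i$ for $i>c$ are the matching statistics of $P$ with respect to $S$.

\begin{observation}\label{obs:old}
The occurrence at $i'$ in this definition lies within $T[0\dd c)$, since it cannot contain a unique letter. Hence every fragment contained in an old fragment is old, and $e$ is non-decreasing.
\end{observation}

\section{Anchors for Leftmost Occurrences}\label{sec:anchors}

For a substring $U$ of $T$, let $\first(U)$ be the position of its leftmost occurrence. A position is a \emph{seed} if it equals $\first(U)$ for some $U$ with $|U|<3\tau$, or if it starts a $\tau$-run that differs, as a string, from all $\tau$-runs starting earlier.

\begin{lemma}\label{lem:seeds}
There are $\Oh(n^{0.55})$ seeds. The seeds, and a table of the values $\first(U)$ for $|U|<3\tau$, can be computed in $\Oh(n/\tau)$ time.
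\end{lemma}
\begin{proof}
Scan the windows $T[k\tau\dd\min(n,k\tau+4\tau))$ from left to right. Skip a window if its string has been seen before. Otherwise, update the table with all its substrings of length below $3\tau$. Each fragment of such a length lies in some window, and that window is not skipped if the fragment is a leftmost occurrence. This takes $\Oh(n/\tau+\sigma^{4\tau}\tau^2)$ time and yields $\Oh(\sigma^{3\tau})$ seeds.

By the periodicity lemma, two $\tau$-runs overlap on fewer than $2\tau/3$ positions, so their total length is $\Oh(n)$. Thus $\Oh(\sqrt n)$ of them are longer than $\sqrt n$. As a string, a $\tau$-run is determined by its length and its first $\tau$ letters. The remaining $\tau$-runs therefore spell at most $\sigma^\tau\sqrt n\le n^{0.55}$ distinct strings. Radix sort finds the first run for each string.
\end{proof}

\begin{definition}[Anchors and blocks]
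For $i\in[0\dd n)$, let
\[s(i)=\min\{s\in\Sync\cup\{n-1\}: s\ge i\}\qquad\text{and}\qquad a(i)=i+\big((s(i)-i)\bmod\tau\big).\]
The values $a(i)$ are the \emph{regular anchors}. The \emph{block} of a regular anchor $a$ is $\{i:a(i)=a\}$. The set $A$ of all \emph{anchors} consists of the regular anchors and of all positions in $[x\dd x+2\tau)\cap[0\dd n)$, for every seed $x$.
\end{definition}

The block of $a$ is an interval of at most $\tau$ positions that ends at $a$. There are at most $|\Sync|+1+n/\tau$ regular anchors. Hence $A$ has size $\Oh(n/\tau)$, and it can be listed in increasing order in $\Oh(n/\tau)$ time.

\begin{observation}\label{obs:per}
If $j-i\ge3\tau$ and $\Sync\cap[i\dd j-2\tau]=\emptyset$, then $\per(T[i\dd j))\le\tau/3$.
\end{observation}
\begin{proof}
By density, every window of length $3\tau-1$ in $T[i\dd j)$ has period at most $\tau/3$. By the periodicity lemma, consecutive windows have the same smallest period.
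\end{proof}

\begin{lemma}\label{lem:anchor}
Let $U=T[i\dd j)$ with $j>a(i)$, and let $i'=\first(U)$. Then $i'+a(i)-i\in A$. If $\Sync\cap[i\dd j-2\tau]\ne\emptyset$, the same holds for every occurrence $i'$ of $U$.
\end{lemma}
\begin{proof}
Suppose that $\Sync\cap[i\dd j-2\tau]\neq\emptyset$. Consistency gives $s(i')-i'=s(i)-i$ for every occurrence $i'$. Hence $i'+a(i)-i=a(i')$.

Suppose now that the intersection is empty. If $|U|<3\tau$, then $i'$ is a seed, and the claim follows from $a(i)-i<\tau$. Otherwise $p=\per(U)\le\tau/3$ by Observation~\ref{obs:per}, so the occurrence at $i'$ extends to a $\tau$-run starting at some position $x$. As this occurrence is leftmost, we have $i'<x+p$, and no earlier $\tau$-run spells the same string. Thus $x$ is a seed and $x\le i'+a(i)-i<x+2\tau$.
\end{proof}

The next lemma is a standard consequence of the techniques of~\cite{KK19}.

\begin{lemma}\label{lem:sort}
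The suffixes starting in $A$ can be sorted in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
Assign to each $i\in A$ a triple $(W_i,\pi_i,r_i)$. Here $W_i$ is $T[i\dd i+3\tau-1)$, padded with zeros past the end of $T$. If $W_i$ lies in a $\tau$-run $T[x\dd y)$ with period $p$, let
\[\pi_i=\begin{cases}y-i&\text{if $y=n$ or $T[y]<T[y-p]$,}\\ 2n+1-(y-i)&\text{otherwise.}\end{cases}\]
If there is no such run, let $\pi_i=0$. Let $r_i\ge1$ be the rank of $T[s(i)\dd n)$ among the suffixes starting in $\Sync$, and let $r_i=0$ if $s(i)\notin\Sync$. We compute the triples by merging sorted lists, and then we radix sort them. It remains to check that they are ordered like the suffixes.

This is clear if $W_i\ne W_j$, so let $W_i=W_j$ and $i\ne j$. If $\pi_i=\pi_j=0$, then density and consistency give $s(i)-i=s(j)-j<\tau$, and the ranks decide. Otherwise both suffixes begin like the same infinite periodic string. The second component records where each of them departs from that string, and in which direction. It decides correctly if $\pi_i\ne\pi_j$.

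Finally, let $\pi_i=\pi_j>0$, so that both runs end at the same offset. By density, $s(i)=y-2\tau+1\in\Sync$ if $y<n$, and $r_i=0$ if $y=n$. The same holds for $j$, so the ranks decide again.
\end{proof}

\section{Reduction to Finding Partners}

A \emph{height list} is a sequence of items with an integer \emph{height} from $[0\dd n]$ between every two neighbors. For distinct items $x,y$, let $h(x,y)$ be the minimum height between them. For any three distinct items,
\begin{equation}\label{eq:ultra}
h(x,y)\ge\min(h(x,z),h(z,y)),
\end{equation}
with equality if $z$ lies between $x$ and $y$. Every subsequence of a height list is a height list with the same function $h$, and its heights are obtained by range minimum queries.

\defproblem{Partner Values}{A height list of $m\le n$ items and a threshold $c$. Each item $x$ has a distinct \emph{time} $t_x\in[0\dd n)$, a \emph{key} $K_x$ of $\tau b$ bits, and a \emph{limit} $k_x\in[0\dd\tau b]$.}{For each item $x$, the value $v_x(0)$ and the packed string $\prod_{k=1}^{k_x}\zero^{v_x(k-1)-v_x(k)}\one$, with $v_x$ as defined below.}

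An item $y$ is a \emph{$k$-partner} of $x$ if $t_y<\min(t_x,c)$ and $K_y[0\dd k)=K_x[0\dd k)$. The value $v_x(k)$ is the maximum of $h(x,y)$ over all $k$-partners $y$ of $x$, or $0$ if there are none. It is non-increasing in $k$. The \emph{total drop} of an instance is $V=\sum_x(v_x(0)-v_x(k_x))$.

Our instance has the anchors as items, in the order of their suffixes. The heights are the $\LCP$ values of neighbors, so $h=\LCP$. An anchor $a$ has time $a$ and key $T[a-1]T[a-2]\cdots T[a-\tau]$, where letters at negative positions are $0$. A regular anchor with block $[l\dd a]$ has limit $(a-l)b$, and all other anchors have limit $0$.

\begin{lemma}\label{lem:reduction}
If $a=a(i)$, then $v_a((a-i)b)=\max(0,e(i)-a)$. Moreover, $V\le n$.
\end{lemma}
\begin{proof}
Let $y$ be an $(a-i)b$-partner of $a$. As the letter $0$ does not occur in $T$, the position $y$ is preceded by $T[i\dd a)$. Thus $T[i\dd a+\LCP(a,y))$ occurs at $y-(a-i)<\min(i,c)$, and $e(i)\ge a+\LCP(a,y)$.

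Conversely, suppose that $e(i)>a$, and let $i'=\first(T[i\dd e(i)))$. The position $y=i'+a-i$ is an anchor by Lemma~\ref{lem:anchor}. We have $y<a$, and also $y<c$ by Observation~\ref{obs:old}. So $y$ is an $(a-i)b$-partner of $a$ with $\LCP(a,y)\ge e(i)-a$.

It follows that a block $[l\dd a]$ contributes at most $e(a)-e(l)$ to $V$. As $e$ is non-decreasing, these contributions sum to at most $n$.
\end{proof}

The next two sections prove the following result.

\begin{proposition}\label{prp:partners}
\textsc{Partner Values} can be solved in $\Oh((m+\sqrt n)\,d+V/d)$ time.
\end{proposition}

\section{Grouping Items into Chunks}\label{sec:chunks}

Pad the keys so that their length is a multiple of $d$. For $k=0,d,2d,\ldots$, \emph{round $k$} deals with the values $v_x(k),\ldots,v_x(k+d)$. There are $\Oh(d)$ rounds, and each starts from the input list. We now fix one of them.

Sort the items stably by $K_x[0\dd k)$, and put height $0$ between neighbors whose prefixes differ. In the resulting height list, $h(x,y)$ is unchanged if $x$ and $y$ have equal prefixes, and it is $0$ otherwise. For the rest of the round, $h$ denotes this new function. Call $\lambda_x=K_x[k\dd k+d)$ the \emph{label} of $x$. For $j\in[0\dd d]$ we have
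\begin{equation}\label{eq:round}
v_x(k+j)=\max\big(\{0\}\cup\{h(x,y): t_y<\min(t_x,c),\ \lambda_y[0\dd j)=\lambda_x[0\dd j)\}\big).
\end{equation}

\begin{lemma}\label{lem:reorder}
In $\Oh(m)$ time, the list can be reordered into a height list with the same function $h$ such that, for every item $z$, the items $y$ to the left of $z$ have at most $\log m$ distinct values $h(y,z)$.
\end{lemma}
\begin{proof}
Build the Cartesian tree of the heights, with the items as leaves. It is a binary tree in which heights do not decrease downwards, and $h(x,y)$ is the height at the lowest common ancestor of $x$ and $y$. Both properties survive swaps of children, so the leaves still form a height list for $h$ after any swaps. At every node, put on the left a child with the most leaves.

If $y$ is to the left of $z$, then the path from the root to $z$ turns right at their lowest common ancestor. Each right turn at least halves the number of leaves below the current node.
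\end{proof}

Apply Lemma~\ref{lem:reorder}, and cut the list into \emph{chunks} of $M=2^d\lceil\log n\rceil^2$ consecutive items; the last chunk may be shorter. Note that $\log M=\Oh(d)$, so $M=n^{o(1)}$.

\begin{definition}[Guests]
Let $C$ be a chunk with first item $z$. Divide the items $y$ to the left of $C$ into \emph{classes} according to the pair $(\lambda_y,h(y,z))$. The \emph{guests} of $C$ are:
\begin{itemize}
\item from each class, the item with the smallest time;
\item for each label, the nearest item to the right of $C$ that has this label and time below $c$, if there is one.
\end{itemize}
The \emph{extended chunk} $C^+$ is the sublist formed by $C$ and its guests.
\end{definition}

\begin{lemma}\label{lem:guests}
The chunks have $\Oh(m/\log n+M)$ guests in total, counted with multiplicity. All extended chunks can be computed in $\Oh(m+\sqrt n)$ time.
\end{lemma}
\begin{proof}
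By Lemma~\ref{lem:reorder}, each of the $\lceil m/M\rceil$ chunks has at most $2^d(\log n+1)=\Oh(M/\log n)$ guests. The guests on the right are found in one right-to-left sweep, using an array indexed by labels.

For the guests on the left, consider consecutive chunks $C,C'$ with first items $z,z'$. For $y$ to the left of $C$ we have $h(y,z')=\min(h(y,z),h(z,z'))$, so classes can only merge. Hence the left guests of $C'$ are among the left guests of $C$ and the items of $C$. We scan these $\Oh(M)$ candidates in list order. Candidates with equal $h(y,z')$ are consecutive, and an array indexed by labels selects the guests from each such group. This takes $\Oh(M)$ time per chunk.

Finally, one radix sort puts all extended chunks in list order.
\end{proof}

For $x\in C^+$, let $u^C_x(j)$ be the right-hand side of~\eqref{eq:round} with $y$ restricted to $C^+$. The next lemma shows that the extended chunks can be processed independently.

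\begin{lemma}\label{lem:local}
For every item $x$ and every $j\in[0\dd d]$, we have $v_x(k+j)=\max\{u^C_x(j): x\in C^+\}$.
\end{lemma}
\begin{proof}
Clearly $u^C_x(j)\le v_x(k+j)$, so we may assume that $v_x(k+j)>0$. Call $y$ \emph{optimal} if it attains the maximum in~\eqref{eq:round}. Let $y$ be the leftmost optimal item, and let $C$ be the chunk containing $x$. We show that some extended chunk contains both $x$ and an optimal item. This is immediate if $y\in C$.

\emph{Case 1: $y$ is to the left of $C$.} Let $y'$ be the guest of $C$ from the class of $y$. It has the same label as $y$, and $t_{y'}\le t_y$. The first item of $C$ either equals $x$ or separates $x$ from both $y$ and $y'$, so $h(x,y')=h(x,y)$. Thus $y'$ is optimal.

\emph{Case 2: $y$ is to the right of $C$ and $t_x\ge c$.} Let $y'$ be the right guest of $C$ with label $\lambda_y$. Then $t_{y'}<c=\min(t_x,c)$ and $h(x,y')\ge h(x,y)$. Thus $y'$ is optimal.

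\emph{Case 3: $y$ is to the right of $C$ and $t_x<c$.} Let $C'$ be the chunk containing $y$, let $z'$ be its first item, and let $x'$ be the guest of $C'$ from the class of $x$. Suppose that $x'\ne x$. Then $t_{x'}<t_x<c$ and $\lambda_{x'}=\lambda_x$. By~\eqref{eq:ultra},
\[h(x,x')\ \ge\ \min(h(x,z'),h(x',z'))\ =\ h(x,z')\ \ge\ h(x,y).\]
So $x'$ is optimal and lies to the left of $y$, a contradiction. Hence $x$ is itself a guest of $C'$.
\end{proof}

An item is \emph{special} in this round if it is a guest of some chunk, and \emph{ordinary} otherwise. An ordinary item obtains its exact values in its own extended chunk. Special items appear in extended chunks $\Oh(m/\log n+M)$ times in total.

\section{Computing Partner Values}\label{sec:round}

We first shorten the numbers in an extended chunk $C^+$. Each time $t_x$ is replaced by its rank within $C^+$, together with a \emph{flag} that is set if $t_x<c$. Let $0=\eta_0<\eta_1<\cdots$ be the distinct heights in $C^+$, including $0$. Define
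\[\bar\eta_0=0,\qquad \bar\eta_{r+1}=\bar\eta_r+\min(d,\eta_{r+1}-\eta_r).\]
The \emph{name} of $\eta_r$ is the pair $(\bar\eta_r,r)$. Names are ordered like heights, and an array indexed by $r$ turns a name back into a height.

\begin{observation}\label{obs:names}
Let $r\ge r'$. If $\bar\eta_r-\bar\eta_{r'}<d$, then $\eta_r-\eta_{r'}=\bar\eta_r-\bar\eta_{r'}$. Otherwise $\eta_r-\eta_{r'}\ge d$.
\end{observation}

Let $d_x=\max(0,\min(d,k_x-k))$ be the number of differences that $x$ needs in this round. The \emph{record} of $x$ holds its label, rank and flag, the number $d_x$, and the name of the height to its left (zero for the first item). A record has $\Oh(d)$ bits, and its rank identifies the item. Using radix sort on all extended chunks at once, we obtain all records in $\Oh(m+\sqrt n)$ time.

The \emph{trace} of $x$ in $C^+$ has one entry for each $j\in[1\dd d_x]$. Let $\Delta=u^C_x(j-1)-u^C_x(j)$. If $\Delta<d$, the entry is $\zero^\Delta\one$. Otherwise it is an \emph{escape}, which holds the names of $u^C_x(j-1)$ and $u^C_x(j)$ between delimiters. In both cases, the entry has length $\Oh(1+\min(d,\Delta))$.

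\begin{lemma}\label{lem:tm}
There is a fixed multitape Turing machine that, given $d$ and the $q$ records of an extended chunk $C^+$, outputs for each item $x$ its rank, the name of $u^C_x(0)$, and its trace. It makes $\Oh(d(qd+\Lambda))$ steps, where $\Lambda$ is the total length of the traces.
\end{lemma}
\begin{proof}
The machine works in stages $j=0,\ldots,d$. In stage $j$, its tape holds the items as a height list in which the minimum height between $x$ and $y$ is $h(x,y)$ if $\lambda_x[0\dd j)=\lambda_y[0\dd j)$, and $0$ otherwise. The input has this property for $j=0$. Each record is accompanied by its first value, its latest value, and the part of its trace written so far. A stage has three steps.

\emph{Evaluating.} To obtain $u^C_x(j)$, it suffices to consider, on each side of $x$, the nearest flagged item with a smaller rank. We use a stack, as in~\cite{CI08}. Scan the list from left to right. A stack element holds the rank of a flagged item and the minimum height between that item and the next one on the stack; for the top element, the minimum extends to the current position. On reaching $x$, we update the top minimum with the height to the left of $x$. We then pop all elements whose rank exceeds that of $x$, each time merging the popped minimum into the new top. The top minimum is now the best value on the left of $x$; if the stack is empty, that value is $0$. Finally, we push $x$ if it is flagged. An unflagged item pops nothing, as its rank exceeds all flagged ranks. A symmetric scan gives the best value on the right, and $u^C_x(j)$ is the larger of the two.

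\emph{Recording.} If $1\le j\le d_x$, we append an entry to the trace of $x$ while copying the list. By Observation~\ref{obs:names}, the entry is determined by the two names. It is written in $\Oh(d)$ steps using a binary counter.

\emph{Splitting.} If $j<d$, we distribute the items onto two tapes according to the bit $\lambda_x[j]$ and concatenate these tapes, as in a wavelet matrix~\cite{CNO15}. For each tape we keep the minimum height read since the last item was written to it, and we use it as the height to the left of the next item written there. The first item on each tape gets height $0$. This establishes the invariant for $j+1$.

A stage performs $\Oh(q)$ operations on $\Oh(d)$-bit fields, each in $\Oh(d)$ steps, and it passes over every trace $\Oh(1)$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:partners}]
Let $V_k=\sum_x(v_x(k)-v_x(k+d_x))$, so that $\sum_kV_k=V$. Consider round $k$. By Lemma~\ref{lem:local}, the traces of ordinary items have total length $\Oh(md+V_k)$ and contain at most $V_k/d$ escapes. Each appearance of a special item has a trace of length $\Oh(d^2)=\Oh(\log n)$. All traces together thus have length $\Oh(md+V_k+M\log n)$. We run the machine of Lemma~\ref{lem:tm} on every extended chunk. By Fact~\ref{fct:tm}, this takes time
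\[\Oh\Big(m+\frac{d\,(md+V_k+M\log n)}{\log n}\Big)=\Oh(m+\sqrt n+V_k/d).\]

We read the results by table lookups, $\Theta(\log n)$ symbols at a time, stopping at delimiters. For an ordinary item, we append its trace to its output string and replace each escape by the corresponding string $\zero^\Delta\one$. This costs constant time per item, per escape, and per word read or written, which is $\Oh(m+V_k/d)$ in total.

For a special item, we decode the values $u^C_x(j)$ one by one, in $\Oh(d)$ time per appearance. We take their maxima, as in Lemma~\ref{lem:local}, and append the resulting differences. This costs $\Oh((m/\log n+M)d+V_k/\log n)$ in total.

Including the preparation in Section~\ref{sec:chunks}, round $k$ takes $\Oh(m+\sqrt n+V_k/d)$ time. Round $0$ also provides the values $v_x(0)$. Summing over the $\Oh(d)$ rounds completes the proof.
\end{proof}

\section{Computing the Arrays}\label{sec:arrays}

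\subsection{Longest Previous Factors and Matching Statistics}

\begin{lemma}\label{lem:lpf}
The code of the array $(e(i)-i)_{i\in[0\dd n)}$ can be computed in $\Oh(n\log\sigma/\sqrt{\log n})$ time.
\end{lemma}
\begin{proof}
We build the instance of Lemma~\ref{lem:reduction} in $\Oh(n/\tau)$ time, using Lemmas~\ref{lem:seeds} and~\ref{lem:sort}. It has $m=\Oh(n/\tau)$ and $V\le n$, so Proposition~\ref{prp:partners} solves it within the claimed time.

Consider a block $[l\dd a]$ and let $B=T[l\dd a]$. Call a position $i$ of this block \emph{short} if $e(i)\le a$. The short positions form a prefix of the block, which is empty if $B$ is old. The table of Lemma~\ref{lem:seeds} tells us in constant time whether $B$ is old. If $B$ is new, the same table yields the short positions and their values in $\Oh(\tau^2)$ time.

This computation is needed at most twice for each string $B$. Indeed, if $l<c$ and $B$ is new, then $l=\first(B)$. If $l\ge c$, then the short positions and their values, taken relative to $l$, depend only on the string $B$. We store them as a code of $\Oh(\tau)$ bits and reuse it. The total cost is $\Oh(n/\tau+\sigma^\tau\tau^2)$.

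Let $[l'\dd a]$ be the remaining positions of the block, if there are any. In the output string of $a$, delete all $\one$s except every $b$th one, and cut the result after its $(a-l')$th $\one$. By Lemma~\ref{lem:reduction}, we obtain
\[\zero^{e(a)-e(a-1)}\one\;\cdots\;\zero^{e(l'+1)-e(l')}\one.\]
Its reversal, followed by $\one$, is the part of the code from the $\one$ of position $l'$ to the $\one$ of position $a$. We also know $e(a)=a+v_a(0)$, and hence $e(l')$. We can thus join all parts, inserting the right number of $\zero$s between them, in $\Oh(n/\tau)$ time.
\end{proof}

\subsection{The Permuted LCP Array}

For $\PLCP$ we evaluate a few entries individually, using the following index.

\begin{fact}[\cite{KK23}]\label{fct:csa}
After deterministic $\Oh(n\log\sigma/\sqrt{\log n})$-time preprocessing, any entry of the suffix array of $T$, or of its inverse, can be computed in $\Oh(\log n)$ time.
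\end{fact}

\begin{lemma}\label{lem:plcp}
The code of $\PLCP$ can be computed in $\Oh(n\log\sigma/\sqrt{\log n})$ time.
\end{lemma}
\begin{proof}
In this proof, let $e(i)=i+\PLCP[i]$. For $s\in\Sync\cup\{n-1\}$, the \emph{gap} of $s$ is the interval $[g\dd s]=\{i:s(i)=s\}$. Let $y=\min(n,s+2\tau-1)$. By Observation~\ref{obs:per}, the fragment $T[g\dd y)$ is shorter than $3\tau$ or has a period $p\le\tau/3$. Call a position $i$ of the gap \emph{low} if $e(i)\le y$. The low positions form a prefix of the gap, and the gap of $n-1$ is entirely low.

\emph{Few gaps contain low positions.} For $s\in\Sync$, let $Z_s=T[g\dd s+2\tau)$. If $Z_{s'}=Z_s$ and $T[s'\dd n)<T[s\dd n)$, then the gap of $s$ has no low positions. The string $Z_s$ is determined by its length, its first $3\tau$ letters, and its last letter. These strings have total length $\Oh(n)$, so there are $\Oh(\sigma^{3\tau+1}\sqrt n)=\Oh(n^{0.7})$ distinct ones. By radix sort, we select for each of them the gap with the smallest suffix. We also select the gap of $n-1$.

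\emph{The low positions of a gap have $\Oh(\tau)$ distinct values of $e$.} This is clear if $y-g<3\tau$. Otherwise, let $i\in[g+p\dd y-p)$. Since $T[i-p\dd i)=T[i\dd i+p)$, the suffixes at $i-p$, $i$ and $i+p$ are in increasing or in decreasing order. One of the suffixes at $i\pm p$ is thus smaller than the suffix at $i$, which gives $e(i)\ge y-p$. Only $2p$ positions of $[g\dd y)$ are not covered by this argument.

One value of $e$ can be computed in $\Oh(\log n)$ time with Fact~\ref{fct:csa} and an $\LCP$ query. As $e$ is monotone, binary search finds all low positions, as intervals of equal value, in $\Oh(n^{0.7}\tau\log^2n)$ time.

For the other positions, we use the instance of Lemma~\ref{lem:reduction} with $c=n$ and two changes. The time of an anchor is the rank of its suffix, and the limit of a regular anchor covers only the non-low positions of its block. Let $i$ be non-low and $a=a(i)$. By the second part of Lemma~\ref{lem:anchor}, every occurrence of $T[i\dd e(i))$ has an anchor at offset $a-i$. Two suffixes that start with $T[i\dd a)$ compare like the suffixes that follow this prefix. As in Lemma~\ref{lem:reduction}, we get $v_a((a-i)b)=e(i)-a$ and $V\le n$. We assemble the code as in Lemma~\ref{lem:lpf}.
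\end{proof}

Lemmas~\ref{lem:lpf} and~\ref{lem:plcp} together prove Theorem~\ref{thm:main}.

\section{Counting Distinct Substrings}\label{sec:counting}

From now on, $c=n$ and $e(i)=i+\LPF[i]$. Every non-empty substring has exactly one new occurrence. We show that, given the code of $\LPF$, each part of Theorem~\ref{thm:count} takes $\Oh(n/\log n)$ additional time.

\subsection{Counting All Substrings}

\begin{proof}[Proof of Theorem~\ref{thm:count}(a)]
Counting new fragments gives $\sub(T[0\dd j))=\sum_{i:\,e(i)<j}(j-e(i))$. The positions $i$ with $e(i)<j$ correspond to the $\one$s preceded by fewer than $j$ $\zero$s in the code. They form a prefix of $[0\dd n)$, whose length is found by a select query.

It remains to support prefix sums of $e$. We cut the code into pieces of $\lfloor\frac14\log n\rfloor$ bits. At each boundary we store the numbers of preceding $\zero$s and $\one$s, and the sum of the corresponding values of $e$. One table lookup advances these three numbers over a piece, or over a prefix of a piece.
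\end{proof}

\subsection{Counting Substrings of Each Length}

A new fragment $T[i\dd j)$ is \emph{minimal} if both $T[i+1\dd j)$ and $T[i\dd j-1)$ are old. The next lemma is analogous to the bound on the sum of irreducible LCP values~\cite{KMP09}. We prove it in Section~\ref{sec:minimal}.

\begin{lemma}\label{lem:minimal}
The minimal new fragments of $T$ have total length $\Oh(n\log^2n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}(b)]
The value $D(k)$ counts the positions $i$ with $\LPF[i]<k\le n-i$. All $k-1$ positions with $n-i<k$ satisfy $\LPF[i]<k$. Hence, for $k\in[1\dd n]$,
\[D(k)=|\{i:\LPF[i]<k\}|-(k-1),\]
and it suffices to compute the histogram of $\LPF$.

A maximal group of consecutive $\one$s in the code corresponds to a maximal interval $[i_1\dd i_2]$ on which $e$ is constant. It contributes each value in $[\LPF[i_2]\dd\LPF[i_1]]$ once. Call $\LPF[i_2]$ and $\LPF[i_1]$ the \emph{ends} of the group. If $i_2<n-1$, then $e(i_2+1)>e(i_2)$, so $T[i_2\dd e(i_2)]$ is a minimal new fragment of length $\LPF[i_2]+1$. Also, $\LPF[i_1]=\LPF[i_2]+i_2-i_1$. By Lemma~\ref{lem:minimal}, all ends sum to $\Oh(n\log^2n)$. They therefore take $\Oh(\sqrt n\log n)$ distinct values, and only $\Oh(n/\log n)$ of them exceed $\log^3n$.

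We count the lower and the upper ends of each value as follows. The value $\LPF[i]$ is the \emph{excess} of $\zero$s over $\one$s before the $\one$ of position $i$. We scan the code in pieces as above, each with one bit of context on either side. If a piece starts with excess above $2\log^3n$, we list its ends one by one; they all exceed $\log^3n$. Otherwise we increment a counter indexed by the excess and by the piece with its context. There are $\Oh(n^{1/4}\log^3n)$ counters, and after the scan we expand each of them into its ends, with multiplicities.

After sorting the ends, one sweep yields the histogram as a step function with $\Oh(\sqrt n\log n)$ steps, and hence the function $D$. The ratio $D(k)/k$ is monotone on each linear piece, so $\delta$ is attained at an endpoint of a piece.
\end{proof}

\subsection{Further Results}

\begin{proof}[Proof of Theorem~\ref{thm:count}(c)]
Fix a deterministic automaton for $L$. Let $N(j,q)$ be the number of $j'\in(j\dd n]$ such that $T[j\dd j')$ is accepted from state $q$. A right-to-left scan with table lookups computes these numbers for all multiples $j$ of $\tau$. Any other value then needs one more lookup.

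Cut the code into pieces of $\tau$ bits. Consider a piece that takes the count of $\one$s from $i_0$ to $i_1$, and the count of $\zero$s from $j_0$ to $j_1$. For $i\in[i_0\dd i_1)$ we have $e(i)\in[j_0\dd j_1]$. The number of new fragments in $L$ that start in $[i_0\dd i_1)$ is $\alpha+\sum_q\beta_qN(j_1,q)$. Here $\alpha$ counts those fragments $T[i\dd j)$ among them that have $j\le j_1$, and $\beta_q$ counts the $i\in[i_0\dd i_1)$ for which $T[i\dd j_1)$ leads from the initial state to $q$.

If $i_1>j_0$, the numbers $\alpha,\beta_q$ are determined by the piece, the value $j_0-i_0$, and the at most $2\tau$ letters of $T[i_0\dd j_1)$. Otherwise they are determined by the piece, the strings $T[i_0\dd i_1)$ and $T[j_0\dd j_1)$, and the transition function of $T[i_1\dd j_0)$. In both cases they can be tabulated.

Both ends of $T[i_1\dd j_0)$ move only to the right. We keep the aligned length-$\tau$ fragments inside it in a queue, implemented by two stacks that store partial compositions of transition functions. Two more lookups handle the letters at the ends. Thus each piece takes constant amortized time.
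\end{proof}

We now explain why the factor $\sqrt{\log n}$ is hard to remove. In \textsc{Dictionary Matching}~\cite{KK25}, we are given a packed binary text $T$ of length $n$ and $\lfloor n/\log n\rfloor$ binary patterns of length $2\lfloor\log n\rfloor$. The task is to decide whether some pattern occurs in $T$. The best published bound is $\Oh(n/\sqrt{\log n})$.

\begin{proposition}\label{prp:hard}
\textsc{Dictionary Matching} reduces in $\Oh(n/\log n)$ time to computing $\sub$ for $\Oh(1)$ packed strings of length $\Oh(n)$ over four letters.
\end{proposition}
\begin{proof}
Let $S_1$ be the concatenation of the patterns, separated by a letter $\$$. Let $S_2$ be formed in the same way from the longest proper prefixes and the longest proper suffixes of the patterns. The binary substrings of $S_1$ are those of $S_2$ together with the patterns themselves. For a fresh letter $\#$, the number of distinct non-empty common substrings of $S_r$ and $T$ is
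\[\sub(S_r)+\sub(T)+(|S_r|+1)(n+1)-\sub(S_r\#T).\]
The numbers for $r=1$ and $r=2$ differ if and only if some pattern occurs in $T$.
\end{proof}

\section{Proof of Lemma~\ref{lem:minimal}}\label{sec:minimal}

By Observation~\ref{obs:old}, no minimal new fragment contains another. Their starting positions are thus distinct, and so are their ending positions. It suffices to show that there are $\Oh(n\log^2n)$ pairs consisting of a minimal new fragment $T[i\dd j)$ and an integer $z$ with $i<z<j$. We use pairs of heavy paths, as in the study of heaviest induced ancestors~\cite{GGN13}.

Consider the trie of all reversed prefixes of $T$ and the trie of all suffixes of $T$, neither of them compacted. Each $z\in[0\dd n]$ defines one path from the root in each trie; these spell the reversal of $T[0\dd z)$ and the string $T[z\dd n)$. The weight of a node is the number of such paths through it. Joining every internal node to a child of maximum weight partitions each trie into \emph{heavy paths}. The weight at least halves whenever we leave a heavy path, so each $z$ meets at most $1+\log(n+1)$ heavy paths in each trie.

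Fix a heavy path in each trie, and number the nodes of both from the top, starting with $0$. If $z$ meets both paths, then the pairs of their nodes that it visits form a rectangle $R_z=[0\dd\alpha_z]\times[0\dd\beta_z]$. Otherwise, let $R_z=\emptyset$. Let $Y_z=\bigcup_{z'<z}R_{z'}$. A point of $R_z$ corresponds to a fragment $T[i\dd j)$ with $i\le z\le j$. If this fragment is non-empty, then it is old exactly when the point lies in $Y_z$.

Let $(u,v)\in R_z$ correspond to a minimal new fragment with $i<z<j$. For a given $z$, at most one such point has $u=0$, and at most one has $v=0$. For every other such point, we have $(u,v)\notin Y_z$ and $(u-1,v),(u,v-1)\in Y_z$. So $(u,v)$ is a minimal point of $\mathbb Z_{\ge0}^2\setminus Y_z$ in the coordinatewise order, and it becomes covered when $R_z$ is added.

Initially, the only minimal uncovered point is $(0,0)$. Adding $R_z$ creates at most two new ones: one with first coordinate $\alpha_z+1$ and one with second coordinate $\beta_z+1$. Each point becomes covered at most once. Hence our two heavy paths account for at most four pairs per non-empty rectangle. Over all choices of the two paths, there are at most $(n+1)(1+\log(n+1))^2$ non-empty rectangles, which proves the lemma.\qed

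\end{document}
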